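\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}} \newcommand{\Z}{\mathbb{Z}} \newcommand{\Q}{\mathbb{Q}}
\newcommand{\calf}{\mathcal{F}} \newcommand{\cale}{\mathcal{E}}
\newcommand{\calc}{\mathcal{C}} \newcommand{\cald}{\mathcal{D}}
\newcommand{\calx}{\mathcal{X}} \newcommand{\calg}{\mathcal{G}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nsg}{\trianglelefteq} \newcommand{\sminus}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Syl}{Syl}
\newcommand{\GL}{\mathit{GL}} \newcommand{\SL}{\mathit{SL}}
\newcommand{\PGL}{\mathit{PGL}} \newcommand{\PSL}{\mathit{PSL}}
\newcommand{\SU}{\mathit{SU}} \newcommand{\PSU}{\mathit{PSU}}
\newcommand{\Sp}{\mathit{Sp}} \newcommand{\PSp}{\mathit{PSp}}
\newcommand{\AGL}{\mathit{AGL}}
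\newcommand{\autf}{\Aut_{\calf}} \newcommand{\outf}{\Out_{\calf}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{table}{section}

\title{Saturated fusion systems over abelian-by-cyclic $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd primes $p$, we classify the saturated fusion systems over all finite
$p$-groups having an abelian normal subgroup with cyclic quotient. Such a
system is constrained unless the group has an abelian subgroup of index $p$.
We also determine the automizers of that subgroup, and find that the list of
Craven, Oliver and Semeraro is incomplete: the $12$-dimensional
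representation of $2\cdot G_2(4)$ at $p=13$ gives five further infinite
families of exotic simple fusion systems.
\end{abstract}

\maketitle

A saturated fusion system over a finite $p$-group $S$ is a category of
subgroups of $S$ which models the conjugation maps in a finite group with
Sylow $p$-subgroup $S$; see \cite{AKO}. It is \emph{realizable} if it comes
from such a group, and \emph{exotic} otherwise. It is \emph{constrained} if
it has a normal subgroup $Q$ with $C_S(Q)\le Q$. Constrained systems are
realizable, so exotic systems must be sought among the others.

For odd $p$, the simple fusion systems over groups $S$ with an abelian
subgroup $A$ of index $p$ have been studied in four papers. Ruiz and Viruel
\cite{RV} treated the extraspecial group of order $p^3$, and Oliver \cite{Ol}
the case where $A$ is not essential. When $A$ is essential, Craven, Oliver
and Semeraro \cite[Theorem 2.8]{COS} described the simple systems in terms
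of the action of $\autf(A)$ on $A$, and in \cite[Theorem 4.1]{COS} they
listed the actions for elementary abelian $A$. Oliver and Ruiz \cite{OR1}
reduced the case of larger exponent to the same list. Later work has turned
to abelian subgroups with non-cyclic quotient; see for example \cite{GPSB}.

In this paper we remove the assumption that the fusion system is simple or
reduced, and we allow $S/A$ to be cyclic of any order. We show first that a
non-constrained system can exist only if $S$ has an abelian subgroup of
index $p$ (Theorem \ref{t:cyclic}). This holds at every prime; for metacyclic
groups it follows from \cite{St,CG}. The classification for odd $p$ is
Theorem \ref{t:main}. Its proof combines Theorem \ref{t:cyclic} with the
local lemmas and the gluing method of \cite{COS}, and does not use the
classification of finite simple groups (CFSG). Proposition \ref{p:real} gives
a criterion for realizability.

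We then determine the possible actions of $\autf(A)$ on $\Omega_1(A)$
(Theorem \ref{t:reps}). The answer differs from \cite[Theorem 4.1]{COS},
which is false as stated: it omits the group $2\cdot G_2(4)$ in dimension
$12$ over $\F_{13}$. The module itself is well known \cite{BZ}. It is
considered in the proof of \cite[Proposition 11.1]{COS}, and rejected there
for a reason which we explain in Section \ref{s:G2}. It gives five exotic
simple fusion systems over a group of order $13^{12k+1}$, for every $k\ge1$
(Theorem \ref{t:G2}).

To show that nothing else is missing, we derive the list again by a different
route. In dimensions at most $2p$ we start from the tables of Blau and Zhang
\cite{BZ} and of Guralnick, Herzig and Tiep \cite{GHT}. Larger dimensions are
excluded by finding an element that fixes a subspace of codimension at most
$2$. A broader study of modules with one non-trivial Jordan block, which we
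do not need, is in \cite{Cr}. CFSG is assumed in Proposition \ref{p:real} and
from Section \ref{s:summary} on.

We do not classify fusion systems over all metabelian $p$-groups. Theorem
\ref{t:cyclic} already fails for $S/A\cong C_p^2$, as $\PSL_4(p)$ shows.

All groups called $S$, $G$, $H$ or $\Gamma$ are finite. We write $J_i$ for a
Jordan block of size $i$ for a group of order $p$, and use \cite{Atlas} for
the names of covering groups. References to \cite{COS} use the numbering of
the arXiv version.

\section{Background}

A subgroup $E<S$ is \emph{essential} in a saturated fusion system $\calf$ if
it is $\calf$-centric and fully normalized, and $\outf(E)$ has a strongly
$p$-embedded subgroup. In that case $\outf(E)$ acts faithfully on
$E/\Phi(E)$, and $N_S(E)/E$ is a Sylow $p$-subgroup of it. We use the
following facts without further reference.
\begin{itemize}
\item $\calf$ is generated by the $\calf$-automorphisms of $S$ and of the
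essential subgroups. A subgroup is normal in $\calf$ exactly when it lies in
all of these subgroups and is invariant under their $\calf$-automorphisms
\cite[I.3.5, I.4.5]{AKO}.
\item If $Q\nsg\calf$ and $C_S(Q)\le Q$, then $\calf=\calf_S(\Gamma)$ for a
group $\Gamma$ with $S\in\Syl_p(\Gamma)$, $Q\nsg\Gamma$ and
$C_\Gamma(Q)\le Q$. This \emph{model} is unique up to an isomorphism which is
the identity on $S$ \cite[III.5.10]{AKO}.
\end{itemize}

The first lemma is a special case of known results on failure of
factorization (see \cite{He}). We include a short proof.

\begin{Lem}\label{l:transv}
Let $V$ be a finite $\F_p$-vector space. Assume that $X\le\GL(V)$ contains a
transvection and a strongly $p$-embedded subgroup. Then the Sylow
$p$-subgroups of $X$ have order $p$, $O^{p'}(X)\cong\SL_2(p)$, and $V$ is the
sum of a natural module and a trivial module for this group.
\end{Lem}

\begin{proof}
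Let $M$ be strongly $p$-embedded. Each non-trivial $p$-subgroup lies in just
one conjugate of $M$, so there are transvections $\sigma,\tau\in X$ which do
not generate a $p$-group. Two transvections generate a $p$-group whenever the
centre of one lies in the axis of the other. Hence
$L=\gen{\sigma,\tau}\cong\SL_2(p)$ acts naturally on the plane $W$ spanned by
the two centres, and trivially on a complement.

The axis of any transvection $\rho\in X$ contains a line of $W$. So $\rho$
generates a $p$-group together with one of the $p+1$ Sylow $p$-subgroups of
$L$. Thus every conjugate of $M$ contains one of those subgroups, and
$|X:M|\le p+1$. A Sylow $p$-subgroup of $M$ acts freely on the cosets of $M$
other than $M$, so it has order $p$. It follows that $\rho\in L$ for each
$\rho$, and $L=O^{p'}(X)$.
\end{proof}

\begin{Lem}\label{l:jordan}
Let $U$ have odd prime order $p$, and consider modules in characteristic $p$.
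\begin{enumerate}[\rm(a)]
\item If $U$ acts non-trivially on $X$, $\dim M\ge2$, and $X\otimes M$ has
only one non-trivial Jordan block, then $X\cong M\cong J_2$ and
$X\otimes M\cong J_3\oplus J_1$.
\item If $U$ permutes cyclically the factors of a tensor product of $p$
spaces of dimension $d\ge2$, then it has at least two blocks $J_p$ on that
product.
\end{enumerate}
\end{Lem}

\begin{proof}
In (a), $M$ must be indecomposable, hence non-trivial, and then $X$ is
indecomposable as well. The module $J_a\otimes J_b$ has $\min(a,b)$ blocks.
At most one is trivial, and none is unless $a=b$. So $a=b=2$. In (b), $U$
permutes a basis with $(d^p-d)/p\ge2$ regular orbits.
\end{proof}

\section{Saturated fusion systems over $p$-groups with an abelian normal
subgroup and cyclic quotient}\label{s:fusion}

In the first two results, $p$ is any prime.

\begin{Lem}\label{l:contains}
Let $\calf$ be a saturated fusion system over $S$, and let $A\nsg S$ be
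abelian with $S/A$ cyclic. If some essential subgroup $E$ does not contain
$A$, then $|S/A|=p$.
\end{Lem}

\begin{proof}
Set $B=E\cap A$. Since $E$ is centric, $E/B$ is a non-trivial cyclic group.
Choose $a\in N_A(E)\sminus E$. It centralizes $B$, so it acts on $E/\Phi(E)$
as a transvection with axis $B\Phi(E)/\Phi(E)$. By Lemma \ref{l:transv},
$N_S(E)=E\gen a$ contains $E$ with index $p$.

On $E/E'$, the endomorphism $a-1$ has cyclic image and square zero. Also
$a^p\in E$ acts trivially there, so $[E/E',a]$ has order $p$. By Lemma
\ref{l:transv}, some $\outf(E)$-conjugate of $a$ has its centre outside the
axis of $a$. Hence there is $y\in E\sminus B\Phi(E)$ with $y^p\in E'\le B$.
Thus $E=B\gen y$ and $|E/B|=p$. Moreover $B$ is not $\autf(E)$-invariant.

We claim that $B\nsg S$. Set $Z=C_A(y)$ and $Z_2/Z=C_{A/Z}(y)$. Both $Z$ and
$Z_2$ are normal in $S$, because $A\gen y\nsg S$. Also $Z\le B$, since $Z$
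centralizes $E$. If $E$ is abelian, then $B=Z$. Otherwise $Z=Z(E)$, and
$|B/Z|=p$ because $E$ has more than one abelian maximal subgroup. So
$B\le Z_2$. Elements of $Z_2$ normalize $E$ and act trivially on $Z(E)$ and
$E/Z(E)$. They therefore induce elements of $O_p(\autf(E))=\Inn(E)$, and
$Z_2\le E$. Thus $B=Z_2$, and the claim holds.

Now $C_{A/B}(y)=N_A(E)/B$ has order $p$. So the normal subgroup $A_0=B[A,y]$
of $S$ has index $p$ in $A$. Then $S/A_0$ is central-by-cyclic, hence
abelian. For $s\in S$, we can therefore write $y^s=y^eb$ with $e\in A$ and
$b\in B$. This gives $E^s=E^e$. Hence $S=N_S(E)A=EA$, and $|S/A|=p$.
\end{proof}

\begin{Thm}\label{t:cyclic}
Let $S$ be an abelian-by-cyclic $p$-group. If some saturated fusion system
over $S$ is not constrained, then $S$ is non-abelian and has an abelian
subgroup of index $p$.
\end{Thm}

\begin{proof}
Systems over abelian groups are constrained. So assume that $S$ has no
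abelian subgroup of index at most $p$, and let $\calf$ be saturated over $S$.
Let $\mathcal A$ be the set of abelian normal subgroups with cyclic quotient.
By Lemma \ref{l:contains}, every essential subgroup contains every member of
$\mathcal A$. Fix a maximal member $A$. Then $C_S(A)=A$, and the subgroups
containing $A$ form a chain of normal subgroups of $S$.

Let $B\le S$ be abelian, of order $|A|$, and normalized by $A$. Write
$B=(A\cap B)\gen b$ and $p^j=|B:A\cap B|=|A:A\cap B|$. The group
$(AB)'=[A,b]$ lies in $A\cap B\le Z(AB)$. Since $b$ acts on $A$ with order
$p^j$, this group has exponent $p^j$. It is also isomorphic to $A/C_A(b)$, a
quotient of $A/(A\cap B)$. So $(AB)'$ and $AB/B$ are both cyclic.

Choose $B$ such that $W=AB$ is as large as possible. Then $W$ contains every
abelian subgroup of order $|A|$ normalized by $A$.

Suppose that an essential subgroup $E$ does not contain $W$. Then
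$A\le E<W$. As $W'$ is cyclic, each element of $W\sminus E$ acts on
$E/\Phi(E)$ as a transvection. Since $E\nsg S$, Lemma \ref{l:transv} gives
$|S:E|=p$. But then $W=S$, so $B\in\mathcal A$, and $S=AB\le E$. This is
impossible.

Finally, let $E$ be essential or equal to $S$, and let $\alpha\in\autf(E)$.
Then $\alpha^{-1}(A)$ is normalized by $A$, so it lies in $W$. Thus
$\alpha(W)$ contains $A$ and has order $|W|$, which forces $\alpha(W)=W$. So
$W\nsg\calf$. As $C_S(W)\le A\le W$, the system $\calf$ is constrained.
\end{proof}

From now on $p$ is odd, and $r$ is a fixed generator of $\F_p^\times$. Let
$S$ be non-abelian with an abelian subgroup of index $p$. That subgroup is
unique unless $|S:Z(S)|=p^2$, or equivalently $|S'|=p$. We deal with this
case first.

\begin{Prop}\label{p:class2}
Let $\calf$ be a non-constrained saturated fusion system over $S$, where
$|S:Z(S)|=p^2$. Then $S=Y\times T$, with $Y$ abelian and $T\cong p^{1+2}_+$,
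and $\calf$ has index prime to $p$ in $\calf_Y(Y\rtimes K)\times\cale$. Here
$K$ is a $p'$-subgroup of $\Aut(Y)$, and $\cale$ is a saturated fusion system
over $T$.
\end{Prop}

\begin{proof}
Set $Z=Z(S)$. Each essential subgroup $E$ is abelian of index $p$, and there
are at least two of them since $\calf$ is not constrained. As $[S,E]=S'$ has
order $p$, \cite[Lemma 1.10]{COS} gives an $\autf(E)$-invariant decomposition
$E=Y_E\times P_E$. The group $O^{p'}(\autf(E))\cong\SL_2(p)$ acts trivially
on $Y_E$ and naturally on $P_E\cong C_p^2$. Thus $Z=Y_E\times S'$. A diagonal
element of order $p-1$ in this group extends to some $\alpha_E\in\autf(S)$.

For distinct essential subgroups $E_1$ and $E_2$, the group
$P_{E_1}P_{E_2}$ is isomorphic to $p^{1+2}_+$. So $S'$ is a direct factor of
$Z$, and $Z/S'$ is a direct factor of $S/S'$. Since $\outf(S)$ is a
$p'$-group, they have $\autf(S)$-invariant complements $Y$ and $T/S'$,
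respectively. Each $\alpha_E$ acts trivially on $Y$ and on $S/T$, both being
isomorphic to $Z/S'$. Hence $Y=C_Z(\alpha_E)=Y_E$ and
$P_E=[P_E,\alpha_E]\le T$. So $T=P_{E_1}P_{E_2}$, $S=Y\times T$, and
$Y\nsg\calf$.

Set $K=\autf(Y)$ and $\cale=\calf/Y$, and let $\calg$ be the product in the
statement. The generators of $\calf$ lie in $\calg$. The two systems have the
same essential subgroups $E$ and the same groups $O^{p'}(\autf(E))$. So each
morphism of $\calg$ is a morphism of $\calf$ followed by an automorphism of
$S$. Any $p$-element of $\Aut_\calg(P)$ can be conjugated in $\calg$ into
$\Aut_S(Q)$ for some $Q$, and hence also by a morphism of $\calf$. It
therefore lies in $\calf$. Thus $\calf$ has index prime to $p$ in $\calg$.
\end{proof}

The systems $\cale$ are listed in \cite{RV}. The subsystems of index prime to
$p$ correspond to the subgroups of a finite $p'$-group \cite[I.7.7]{AKO}.

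\begin{Not}\label{n:S}
Let $S$ be non-abelian with a unique abelian subgroup $A$ of index $p$. Set
$Z=Z(S)$, $Z_2=Z_2(S)$, $Z_0=Z\cap S'$ and $A_0=ZS'$. For $y\in S\sminus A$,
set
\[ P_{-1}(y)=Z\gen y \qquad\text{and}\qquad P_0(y)=Z_2\gen y. \]
Assume that $|Z_0|=p$, and let $t\in\{-1,0\}$. A \emph{$t$-automorphism} of
$S$ is one which induces the $r$-th power map on $S/A$, the $r^t$-th power
map on $Z_0$, and the identity on $Z/Z_0$.
\end{Not}

The next lemma collects what we need from \cite[Lemmas 2.2, 2.3 and
2.6]{COS}. None of those lemmas assumes that $\calf$ is reduced.

\begin{Lem}\label{l:COS}
Let $\calf$ be a saturated fusion system over $S$, with Notation \ref{n:S}.
\begin{enumerate}[\rm(a)]
\item Each essential subgroup other than $A$ has the form $P_t(y)$. If there
is one, then $|Z_0|=p$. The groups $P_{-1}(y)$ and $P_0(y)$ are not both
essential.
\item If $|Z_0|=p$, then $S/A_0\cong C_p^2$, $Z_2\le A_0$ and $|Z_2/Z|=p$.
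Also $P_t(y)$ and $P_t(y')$ are $S$-conjugate exactly when
$A_0\gen y=A_0\gen{y'}$.
\item If $P=P_t(y)$ is essential, then $P\sminus A$ contains an element of
order $p$, and $P$ is normalized by a $t$-automorphism in $\autf(S)$.
\item Assume that $|Z_0|=p$, that $y^p=1$, and that $P=P_t(y)$ is normalized
by a $t$-automorphism in $\autf(S)$. Then there is a unique group $\Theta$,
with $\Inn(P)\le\Theta\le\Aut(P)$, such that
\begin{itemize}
\item $\Aut_S(P)\in\Syl_p(\Theta)$ and $O^{p'}(\Theta)/\Inn(P)\cong\SL_2(p)$;
\item the normalizer of $\Aut_S(P)$ in $O^{p'}(\Theta)$ acts trivially on
$Z/Z_0$; and
\item the normalizer of $\Aut_S(P)$ in $\Theta$ consists of the restrictions
of the elements of $N_{\autf(S)}(P)$.
\end{itemize}
If $t=0$, then $O^{p'}(\Theta)$ acts on $P/Z$ as $\SL_2(p)$. If $P$ is
essential, then $\autf(P)=\Theta$.
\end{enumerate}
\end{Lem}

\begin{Defi}\label{d:datum}
Let $A$ be a finite abelian $p$-group, and let $G\le\Aut(A)$ have a Sylow
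$p$-subgroup $U=\gen u$ of order $p$. Set $Z=C_A(U)$ and $Z_0=Z\cap[U,A]$,
and assume that $|Z_0|=p$. A \emph{$t$-element} of $G$ is a $p'$-element $g$
with $gug^{-1}=u^r$, which acts as the $r^t$-th power map on $Z_0$ and
trivially on $Z/Z_0$.

Assume also that $|[U,A]|=p^{m-1}$ with $m\ge3$. Set $\Gamma=A\rtimes G$ and
$S=A\rtimes U$, and let $\calx$ be the set of the $p$ maximal subgroups of
$S$, other than $A$, which contain $A_0$. A \emph{datum} is a tuple
$\cald=(A,G,\calx_{-1},\calx_0)$ such that
\begin{enumerate}[\rm(i)]
\item $\calx_{-1}$ and $\calx_0$ are disjoint $N_G(U)$-invariant subsets of
$\calx$, not both empty; and
\item each $M\in\calx_t$ is normalized by a $t$-element, and $M\sminus A$
contains an element of order $p$.
\end{enumerate}
\end{Defi}

In the notation of \cite{COS}, a $t$-element exists when
$\mu_A(G^\vee)\ge\Delta_t$. Condition (ii) is easy to test. A $t$-element
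acts on $A/A_0$ as the $r^{t-m+1}$-th power map \cite[Lemma 2.5]{COS}. So it
always normalizes $M_0=A_0U$, and it normalizes the other members of $\calx$
exactly when $m\equiv t\pmod{p-1}$.

\begin{Prop}\label{p:exist}
For each datum $\cald$, there is a unique saturated fusion system
$\calf=\calf(\cald)$ over $S$ with $N_\calf(A)=\calf_S(\Gamma)$ whose
essential subgroups, other than $A$, are the groups $P_t(y)$ with
$A_0\gen y\in\calx_t$.

Two data give isomorphic systems if and only if there is an isomorphism
between the groups $\Gamma$ which preserves $A$, $S$, $\calx_{-1}$ and
$\calx_0$.
\end{Prop}

\begin{proof}
We follow Step 2 of the proof of \cite[Theorem 2.8]{COS}. For each
$N_G(U)$-orbit in $\calx_t$, choose a member $M$ and an element
$y\in M\sminus A$ of order $p$. Call the resulting groups $P_t(y)$ by the
names $Q_1,\dots,Q_s$. By Lemma \ref{l:COS}(b), a $t$-element normalizing $M$
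can be multiplied by an element of $S$ so as to normalize $P_t(y)$. Lemma
\ref{l:COS}(d), applied to $\calf_S(\Gamma)$, now gives groups
$\Theta_i\le\Aut(Q_i)$. Let $\calf$ be generated by $\calf_S(\Gamma)$ and the
$\Theta_i$. By \cite[Proposition 5.1]{BLO}, $\calf$ is saturated if three
conditions hold.

(1) \emph{For $i\ne j$, no $\Gamma$-conjugate of $Q_i$ lies in $Q_j$.} An
element conjugating $Q_i$ into $Q_j$ normalizes $S=AQ_i$, and sends $A_0Q_i$
to $A_0Q_j$. By (i), this forces $i=j$.

(2) \emph{$Q_i$ is $p$-centric in $\Gamma$, and no proper subgroup of $Q_i$
is $\calf$-centric or essential in $\Gamma$.} We have
$C_\Gamma(Q_i)\le N_\Gamma(S)$ and $C_S(Q_i)\le Q_i$, which proves the first
claim. A proper subgroup of $Q_i$ containing $Z$ is $\Theta_i$-conjugate into
$Z_2<A$, so it is not $\calf$-centric. Essential subgroups of $\Gamma$
contain $A$, while $Q_i$ does not.

(3) \emph{$\Out_\Gamma(Q_i)$ is strongly $p$-embedded in
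$\Theta_i/\Inn(Q_i)$.} It is the normalizer of a non-normal Sylow
$p$-subgroup of order $p$.

As $A$ lies in no $Q_i$, we get $N_\calf(A)=\calf_S(\Gamma)$. By (1), the
$\calf$-conjugates of $Q_i$ are its $N_\Gamma(S)$-conjugates, and
$\autf(Q_i)=\Theta_i$. These conjugates are centric and fully normalized, so
they are essential. Every essential subgroup is conjugate to one of the
subgroups whose automorphisms generate $\calf$ \cite[I.3.3]{AKO}, so there
are no others except possibly $A$.

Uniqueness follows from Lemma \ref{l:COS}(d). It implies that isomorphic data
give isomorphic systems. Conversely, an isomorphism of fusion systems
preserves $A$ and the essential subgroups, and it extends to the models
$\Gamma$ of the systems $N_\calf(A)$.
\end{proof}

\begin{Thm}\label{t:main}
Let $p$ be odd, and let $\calf$ be a saturated fusion system over an
abelian-by-cyclic $p$-group $S$. Then one of the following holds:
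\begin{enumerate}[\rm(a)]
\item $\calf$ is constrained;
\item $S=Y\times p^{1+2}_+$ with $Y$ abelian, and $\calf$ is as in
Proposition \ref{p:class2}; or
\item $\calf\cong\calf(\cald)$ for a datum $\cald$, which is unique up to
the isomorphisms of Proposition \ref{p:exist}.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume that (a) and (b) fail. By Theorem \ref{t:cyclic} and Proposition
\ref{p:class2}, we are in the situation of Notation \ref{n:S}. Since $A$ is
not normal in $\calf$, some $P_t(y)$ is essential. By Lemma \ref{l:COS}(a,c),
$|Z_0|=p$ and $S$ splits over $A$. Let $\Gamma$ be the model of
$N_\calf(A)$. By Gasch\"utz's theorem, $\Gamma=A\rtimes G$ with
$G\cong\autf(A)$, and we can arrange that $U=G\cap S\in\Syl_p(G)$.

Let $\calx_t$ consist of the groups $A_0\gen y$ with $P_t(y)$ essential. Then
(i) holds by Lemma \ref{l:COS}(a,b). The $t$-automorphism in Lemma
\ref{l:COS}(c) is induced by an element of $N_\Gamma(S)=AN_G(U)$. The
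$p'$-part of its component in $N_G(U)$ is a $t$-element normalizing
$A_0\gen y$. So (ii) holds, and Proposition \ref{p:exist} gives (c).
\end{proof}

The subgroup $A$ is essential in $\calf(\cald)$ exactly when $U$ is not
normal in $G$. Which of the systems $\calf(\cald)$ are simple, and which of
those are exotic, is decided by \cite[Theorem 2.8]{COS} in that case and by
\cite[Theorem 2.8]{Ol} otherwise. For the non-simple systems, known results
give the following criterion.

\begin{Prop}\label{p:real}
Let $p$ be odd, and let $\calf$ be a non-constrained saturated fusion system
over an abelian-by-cyclic $p$-group $S$. Then $\calf$ has exactly one
component $\calc$. It is realizable if and only if $\calc$ lies in a normal
subsystem of $\calf$ which is the fusion system of a quasisimple group.
\end{Prop}

\begin{proof}
We use three facts from \cite[Chapters 9 and 14]{As}. A non-constrained
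system has a component. The Sylow groups of distinct components are
non-abelian and commute. A component either lies in a given subnormal
subsystem, or its Sylow group centralizes that of the subsystem.

By Theorem \ref{t:cyclic}, $S$ has an abelian subgroup of index $p$. Elements
outside it have abelian centralizers. So no two non-abelian subgroups of $S$
commute, and $\calc$ is unique.

A system is realizable if it has a realizable normal subsystem containing all
its components \cite[Theorem A]{BMOR}. This proves one implication.
Conversely, let $\calf=\calf_S(\Gamma)$ with $O_{p'}(\Gamma)=1$, and set
$T=S\cap F^*(\Gamma)$. By \cite{GGLN}, a $p$-automorphism of $F^*(\Gamma)$
which centralizes $T$ is inner. Hence $C_S(T)\le T$, and the Sylow group of
$\calc$ cannot centralize $T$. So $\calc$ lies in the fusion system of some
component $K$ of $\Gamma$. No other component has non-abelian Sylow
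$p$-subgroups, and therefore $K\nsg\Gamma$.
\end{proof}

One cannot replace this condition by realizability of $\calc$, since linear
groups can have exotic components \cite{Ru}. The simple groups for which this
happens are determined in \cite{OR2}.

\section{Representation-theoretic preliminaries}

\begin{Defi}
Let $V$ be a finite $\F_p$-vector space, and let $G\le\GL(V)$. The pair
$(G,V)$ is \emph{admissible} if $G$ has a non-normal Sylow $p$-subgroup
$U=\gen u$ of order $p$, the space $Z_0=C_V(U)\cap[U,V]$ has dimension $1$,
and $G$ contains a $t$-element $g$ for some $t\in\{-1,0\}$.
\end{Defi}

For such a pair we set $H=O^{p'}(G)$, $F=U\gen g$, $Z=C_V(U)$ and $n=\dim V$.
We write $\overline V$ for the extension of $V$ to the algebraic closure
$\Bbbk$ of $\F_p$, and $\varphi$ for its Brauer character. The condition on
$Z_0$ says that $U$ has just one non-trivial Jordan block. Given $U$ and $t$,
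the element $g$ is unique modulo $U$ \cite[Lemma 3.12(a)]{COS}. So $F$ is
determined by $U$, and has order $p(p-1)$.

\begin{Lem}\label{l:split}
If $(G,V)$ is admissible, then $V=V_1\oplus V_0$ as a $G$-module, where $H$
and $g$ act trivially on $V_0$, and $V_1$ is absolutely indecomposable for
$H$. The image of $G$ in $\GL(V_1)$ again gives an admissible pair.
\end{Lem}

\begin{proof}
Write $V$ as a sum of indecomposable $G$-modules. The group $U$ acts
non-trivially on just one summand $V_1$. Let $V_0$ be the sum of the others.
Then $[H,V_0]=0$ and $[g,V_0]\le V_0\cap Z_0=0$. By \cite[Lemma
3.4(b,c)]{COS}, indecomposability of $V_1$ is equivalent to
$C_{V_1}(H)\le[H,V_1]$, and implies absolute indecomposability. This
condition depends only on $H$. The last statement is clear.
\end{proof}

\begin{Lem}\label{l:facts}
Let $(G,V)$ be admissible, with $V$ indecomposable.
\begin{enumerate}[\rm(a)]
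\item If $n\le p$, then $V|_U\cong J_n$. If $n>p$, then
$V|_U\cong J_p\oplus J_1^{n-p}$, and $V$ lifts to a $\Z_pG$-lattice whose
character $\chi$ satisfies $\chi(u)=n-p$.
\item The simple $H$-sections of $V$ are absolutely simple. If $n\ge p+2$,
then $V|_H$ is simple.
\item The $p'$-elements of $Z(H)$ act as scalars.
\item If $n=p+1$, then $|\varphi(g)|^2=4$ when $t=0$, and
$|\varphi(g)|^2=2+2\cos\frac{2\pi}{p-1}$ when $t=-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Parts (a) and (b) are \cite[Proposition 3.7 and Lemma 3.4(c)]{COS}. In (a),
$V$ is a trivial source module when $n>p$, so its lift is a permutation
module for $U$. Part (c) holds because $\overline V|_H$ is indecomposable.

For (d), the eigenvalues of $g$ on $V/Z\cong J_{p-1}$ have the form
$c,cr,\dots,cr^{p-2}$, and their lifts add up to zero. On $Z$ they are $1$
and $r^t$. So $\varphi(g)=1+\zeta^t$, where we lift $r$ to
$\zeta=e^{2\pi i/(p-1)}$.
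\end{proof}

\section{Representations which occur in fusion systems: a summary}
\label{s:summary}

\begin{Thm}\label{t:reps}
Let $(G,V)$ be admissible, with $V$ indecomposable of dimension $n$, and set
$H=O^{p'}(G)$. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $p\ge5$ and $H\cong\SL_2(p)$ or $\PSL_2(p)$. Either $n\le p$, or
$n=p+1$ and $V|_H$ has simple socle of dimension $p-1$ and simple top of
dimension $2$.
\item $H\cong A_d$ with $\max(5,p)\le d<2p$. Up to an automorphism of $H$,
$V|_H$ is a subquotient of the natural permutation module.
\item $p\le n<2p$, $G\le C_{p-1}\wr S_n$ acts by monomial matrices, and $H$
contains non-scalar diagonal matrices. The image of $G$ in $S_n$ is $S_n$, or
$\AGL_1(p)$ with $n=p$, or $\PGL_2(p)$ with $n=p+1$.
\item $p=3$, $H\cong\SL_2(3)$ and $n\in\{2,4\}$; or $p=5$, $n=4$ and
$G\le(C_4\circ2^{1+4}).S_6$.
\item $V|_H$ is simple, and $(p,H,n)$ appears in Table \ref{tbl:reps}.
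\end{enumerate}
Every entry of Table \ref{tbl:reps} occurs.
\end{Thm}

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|}\hline
p & H\ (n)\\\hline\hline
5 & 2\cdot A_6\ (4),\quad \PSp_4(3)\ (6),\quad \Sp_6(2)\ (7)\\\hline
7 & 2\cdot A_7\ (4),\quad 6\cdot\PSL_3(4)\ (6),\quad 6_1\cdot\PSU_4(3)\ (6),
\quad \PSU_3(3)\ (6,7),\\
  & \SL_2(8)\ (7),\quad \Sp_6(2)\ (7),\quad 2\cdot\Omega_8^+(2)\ (8)\\\hline
11 & J_1\ (7),\quad \PSU_5(2)\ (10),\quad 2\cdot M_{12}\ (10),\quad
2\cdot M_{22}\ (10)\\\hline
13 & \PSU_3(4)\ (12),\quad \boldsymbol{2\cdot G_2(4)\ (12)}\\\hline
\end{array}\]
\caption{The exceptional modules. The last entry is missing from
\cite[Table 4.1]{COS}.}\label{tbl:reps}
\end{table}

\begin{proof}
The list is complete by Propositions \ref{p:reduce} and \ref{p:quasi}. The
last entry of the table occurs by Theorem \ref{t:G2}, and the others occur by
\cite[Table 4.1]{COS}.
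\end{proof}

The modules in (a) are described in \cite[Proposition 4.2]{COS}, and the
diagonal subgroups in (c) in \cite[Proposition 5.3]{COS}.

\begin{Cor}
Let $\calf$ be as in Theorem \ref{t:main}(c), with $A$ essential. Then
$\Omega_1(A)=V_1\oplus V_0$, where $O^{p'}(\autf(A))$ acts trivially on $V_0$
and faithfully on $V_1$, and the action of $\autf(A)$ on $V_1$ is listed in
Theorem \ref{t:reps}.
\end{Cor}

\begin{proof}
Set $G=\autf(A)$ and $V=\Omega_1(A)$. Since $O_p(G)=1$, the group $G$ acts
faithfully on $V$. The space $C_V(U)\cap[U,V]$ is non-zero and lies in $Z_0$,
so it equals $Z_0$. A $t$-element for $A$ is thus also one for $V$. Now apply
Lemma \ref{l:split}.
\end{proof}

\section{Reduction to quasisimple groups}

\begin{Prop}\label{p:reduce}
Let $(G,V)$ be admissible, with $V$ indecomposable. If $H$ is not
quasisimple, then Theorem \ref{t:reps}(c) or (d) holds.
\end{Prop}

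\begin{proof}
Set $K=O_{p'}(H)$. Every proper normal subgroup of $H$ is a $p'$-group, so
$H/K$ is simple. If $K$ were central in $H$, then $H$ would be quasisimple,
because $U$ is not normal. So $K\nleq Z(H)$.

\step{Case 1:} Assume that $\overline V|_R$ is not homogeneous, for some
$R\nsg G$ with $R\le K$. Then $H$ permutes the homogeneous components
transitively, and so $U$ moves some of them. An orbit of $p$ components of
dimension $e$ contributes $e$ blocks $J_p$. Hence the components are lines,
and $u$ permutes them as a $p$-cycle.

The group $F$ acts on the support of this cycle as $\AGL_1(p)$. The other
lines span a complement to $Z_0$ in $Z$ (over $\Bbbk$), so $g$ fixes them.
Thus $g$ acts as a $(p-1)$-cycle.

The Frobenius map of $\Bbbk$ permutes the lines and commutes with $G$. It
preserves the support of $u$ and centralizes $\AGL_1(p)$ there, so it fixes
those lines. By transitivity it fixes all of them. So $G$ is monomial over
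$\F_p$, and $R$ contains non-scalar diagonal matrices.

By \cite[Lemma 5.1]{COS}, $n<2p$, and the image of $G$ in $S_n$ is one of the
groups in (c), or $A_n$, or $\SL_2(8){:}3<A_9$. The last two are impossible,
since $g$ is an odd permutation.

\step{Case 2:} Assume that every normal subgroup of $G$ contained in $K$ acts
homogeneously. In particular, the abelian ones consist of scalars. We first
show:
\begin{itemize}
\item[$(*)$] if $p=3$, there is no extraspecial $Q\nsg G$ of order $2^5$,
with $Q\le K$, such that $U$ acts without fixed points on $Q/Z(Q)$.
\end{itemize}
Such a group would have type $+$, and $U$ would normalize exactly three of
its elementary abelian subgroups of order $8$. The group $\Out(Q)$ has order
$72$ and a normal Sylow $3$-subgroup. So $G$ would permute these three
subgroups through a $2$-group, and would normalize one of them. This is a
contradiction.

Let $R\nsg G$ be minimal subject to $R\le K$ and $R\nleq Z(H)$. Then $U$ acts
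non-trivially on $R$. Write $\overline V=X\otimes M$, where $X$ is a simple
$R$-module. The module $X$ extends to $RU$, so this is also a tensor product
of $U$-modules, and $U$ acts non-trivially on $X$.

Suppose that $\dim M\ge2$. By Lemmas \ref{l:jordan}(a) and \ref{l:facts}(a),
$p=3$ and $\dim X=\dim M=2$. The image of $H$ in $\PGL(X)$ is generated by
elements of order $3$, has Sylow $3$-subgroups of order $3$, and has a
non-trivial normal $3'$-subgroup. By Dickson's list of the subgroups of
$\PGL_2(\Bbbk)$, it is $A_4$. So $H=KU$, and the image of $H$ in $\PGL(M)$ is
$C_3$ or $A_4$. In the second case, $K$ would contradict $(*)$. Hence
$K\cong Q_8$ and $H\cong\SL_2(3)$, as in (d).

We may now assume that $R$ is absolutely irreducible. Then $Z(R)$ consists of
scalars, and $R/Z(R)$ is a chief factor of $G$.

Suppose that this factor is non-abelian. Then $R$ is a central product of
quasisimple groups, and $\overline V$ is a tensor product of modules for
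them. By Lemma \ref{l:jordan}(b), $U$ normalizes each factor. If there were
more than one, Lemmas \ref{l:jordan}(a) and \ref{l:facts}(a) would give $p=3$
and a quasisimple $3'$-subgroup of $\GL_2(\Bbbk)$, which does not exist. So
$R$ is quasisimple, and $U$ embeds in $\Out(R/Z(R))$. For a simple $p'$-group,
the outer automorphism group has a normal $p$-complement, since its
$p$-elements come from field automorphisms. This contradicts the action of
$g$ on $U$.

So $R/Z(R)$ is an elementary abelian $\ell$-group of order $n^2$, where
$n=\ell^j$ for a prime $\ell\ne p$. The space $\End(\overline V)$ is the
direct sum of the lines spanned by the cosets of $Z(R)$ in $R$, and $G$
permutes these lines. As a $U$-module it therefore has only blocks $J_p$ and
$J_1$, and the number of blocks $J_1$ is $c=|C_{R/Z(R)}(U)|$.

If $n<p$, the blocks of $J_n\otimes J_n$ of size less than $p$ are
$J_1,J_3,\dots,J_{2\min(n,p-n)-1}$. So $n=p-1$ and $c=1$. If $n>p$, then
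$c=(n-p)^2$ by Lemma \ref{l:facts}(a). So $n-p$ is a power of $\ell$, which
forces $n=p+1$ and $c=1$. In both cases $\ell=2$.

The element $g$ permutes the $p-1$ non-trivial eigenvalues of $u$ on $R/Z(R)$
cyclically, so $p-1$ divides $2j$. Together with $2^j=p\pm1$, this leaves
\[ (p,n)=(3,2),\ (5,4),\ (3,4),\ (7,8). \]
The first two give (d), and the third contradicts $(*)$. In the last case,
$R/Z(R)$ is a free $\F_2\gen g$-module of rank one. So $g$ fixes only two of
the lines in $\End(\overline V)$, and $|\varphi(g)|^2\le2$. This contradicts
Lemma \ref{l:facts}(d).
\end{proof}

\section{Determination for quasisimple groups}

\begin{Prop}\label{p:quasi}
Let $(G,V)$ be admissible, with $V$ indecomposable. If $H$ is quasisimple,
then Theorem \ref{t:reps}(a), (b) or (e) holds.
\end{Prop}

\begin{proof}
If $H$ is of Lie type in characteristic $p$, then $H/Z(H)\cong\PSL_2(p)$ with
$p\ge5$. The modules are determined in \cite[Section 6]{COS}. They have
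dimension at most $p+1$. In dimension $p+1$, there is one with socle of
dimension $i$ and top of dimension $p+1-i$ for each $2\le i\le p-1$, and the
calculation there shows that a $t$-element requires $i-1\equiv t\pmod{p-1}$.
So $i=p-1$, and (a) holds. We exclude these groups from now on.

\step{Step 1:} Assume that $V|_H$ is simple and $n\le2p$. By Lemma
\ref{l:facts}, the module satisfies the following conditions.
\begin{enumerate}[(T1)]
\item It is absolutely simple and defined over $\F_p$. In particular,
$|Z(H)|$ divides $p-1$.
\item It is fixed by an automorphism of $H$ which induces a generator of
$\Aut(U)$. This automorphism centralizes $Z(H)$.
\item If $n=p+1$, then $|\varphi(g)|^2\ge3$ for $p=7$, and
$|\varphi(g)|^2>3$ for $p>7$.
\item If $n\ge p+2$, it is the reduction of an irreducible character $\chi$
with $\chi(u)=n-p$.
\end{enumerate}

The faithful absolutely simple modules of dimension at most $2p$, for
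quasisimple groups of order divisible by $p$ and not of Lie type in
characteristic $p$, are listed in \cite[Theorems 2.1 and 2.2]{GHT}. The
deleted permutation modules of alternating groups give (b). Apart from
finitely many individual entries, the other groups are covers of the
following:
\begin{itemize}
\item $\PSL_2(q)$, with $p=q\pm1$ for $q$ even, or $p=(q\pm1)/2$ or
$(q\pm1)/4$ for $q$ odd;
\item $\PSp_{2d}(q)$, $d\ge2$, $q$ odd, with $p=(q^d\pm1)/2$ or $(q^d\pm1)/4$;
\item $\PSL_d(q)$, $d\ge3$, with $p=(q^d-1)/(q-1)$, or $q=2$ and
$p=2^{d-1}-1$;
\item $\PSU_d(q)$, $d\ge3$, with $p=(q^d+1)/(q+1)$, or $q=2$, $d\ge6$ and
$p=(2^{d-1}+1)/3$.
\end{itemize}

Write $q=\ell^f$ with $\ell$ prime. In these families, the non-trivial
eigenvalues of $u$ on the natural module lie in one orbit under
$\lambda\mapsto\lambda^{\pm\ell}$, and automorphisms preserve that orbit. So
(T2) implies $\F_p^\times=\gen{-1,\ell}$. This gives $p-1\le2f$ in the first
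family, and $p-1\le2df$ in the others. The groups that remain are
\begin{gather*}
\PSL_2(q)\ \ (q=5,7,11,13;\ p=3),\qquad \PSL_2(9),\ \PSp_4(3)\ \ (p=5),\\
\PSL_2(8),\ \PSL_2(27),\ \PSL_4(2),\ \PSU_3(3),\ \PSp_6(3)\ \ (p=7),\\
\PSU_5(2),\ \PSU_6(2)\ \ (p=11),\qquad \PSU_3(4)\ \ (p=13).
\end{gather*}

We are left with finitely many entries for which $p^2\nmid|H|$, and we test
them using \cite{Atlas,JLPW}. When $n\ge p+2$, only $\Sp_6(2)$ with $p=5$ and
$n=7$ satisfies (T4). When $n\le p+1$, each entry appears either in Table
\ref{tbl:reps} or in Table \ref{tbl:out}, which records a condition that
fails.

\begin{table}[ht]
\begin{small}
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|l|}\hline
\text{fails} & p & H\ (n)\\\hline\hline
\text{(T1)} & 3 & \SL_2(5)\ (2),\ \ A_5\ (3),\ \ \PSL_2(7)\ (3),\ \
\SL_2(7)\ (4)\\
 & 5 & \Sp_4(3)\ (4),\ \ 2\cdot A_7\ (4),\ \ \PSp_4(3)\ (5),\ \
\text{all entries with }3\mid|Z(H)|\\
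 & 7 & 2\cdot J_2\ (6),\ \ 4_1\cdot\PSL_3(4)\ (8),\\
 & & \text{the non-rational modules of }\SL_2(8)\ (7)\text{ and }\PSU_3(3)\ (7)\\
 & 11 & \PSU_5(2)\ (11),\ \ 6\cdot\mathit{Suz}\ (12)\\
 & 13,\,17 & \PSU_3(4)\ (13),\ \ 3\cdot J_3\ (18),\text{ respectively}\\\hline
\text{(T2)} & 7 & 3\cdot A_7\ (6),\ \ 6\cdot A_7\ (6)\\
 & 11 & M_{11}\ (9,10,11),\ \ M_{12}\ (11)\\
 & 13,\,19 & 6\cdot\mathit{Suz}\ (12),\ \ 3\cdot J_3\ (18),\text{ respectively}\\
 & 23,\,29 & \text{all sporadic entries}\\\hline
\text{(T3)} & 7 & \SL_2(8),\ \ 2\cdot A_8,\ \ 2\cdot A_9,\ \ 2\cdot\Sp_6(2)\ (8)\\
 & 11 & 2\cdot M_{12}\ (12)\\
 & 13 & {}^2B_2(8)\ (14),\ \ G_2(3)\ (14)\\
 & 17 & \Sp_4(4)\ (18)\\\hline
\end{array}\]
\end{small}
\caption{Excluded modules of dimension at most $p+1$}\label{tbl:out}
\end{table}

In applying (T3), note that $|\varphi(g)|$ depends only on the automorphism
of $H$ induced by $g$. So it can be read from any complex extension of the
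character, whatever its field of definition. In the rows marked (T3), one
finds $\varphi(g)=0$ for $p=7$ and $p=11$, and $|\varphi(g)|^2\le3$ for
$p=13$ and $p=17$.

\step{Step 2:} Assume that $V|_H$ is not simple, so that $n\le p+1$. Each
layer of its socle series is $G$-invariant and has at most one non-trivial
simple summand. Hence each non-trivial composition factor $X$ is a section of
$V$ as a $G$-module. It is faithful for $H$ by Lemma \ref{l:facts}(c). Also
$\dim X<p$, since otherwise $X$ would be projective. So $X$ satisfies (T1)
and (T2). By Step 1, it is listed in Table \ref{tbl:reps}, or $H=A_p$ with
$p\ge7$ and $\dim X=p-2$.

If there are two non-trivial factors, the dimensions force $p=7$,
$H=2\cdot A_7$ and $n=4+4$. The character $\chi$ of Lemma \ref{l:facts}(a)
has $\chi(u)=1$. So $\chi|_H$ is the sum of the two complex conjugate
characters of degree $4$. These are exchanged by $g$, because they are
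irrational on $u$. Thus $\varphi(g)=0$, contrary to Lemma \ref{l:facts}(d).

So there is one non-trivial factor $X$, and there are trivial factors. Then
$Z(H)=1$, and $H$ is one of $A_p$, $\PSU_3(3)$, $\PSU_3(4)$, $\PSU_5(2)$ or
$J_1$. In each case $X$ is self-dual, so indecomposability gives
$H^1(H,X)\ne0$. We argue as in \cite[Lemma 3.11]{COS}. Set $e=\dim X$. A
non-split extension of $\F_p$ by $X$ restricts to $J_{e+1}$. So an element of
$N_H(U)$ acting on $U$ as the $s$-th power map has eigenvalues
$s,s^2,\dots,s^e$ on the successive layers of $X$. Self-duality gives
$s^{e+1}=1$. Thus $|\Aut_H(U)|$ divides $e+1$. This excludes the unitary
groups, where $e=p-1$, and $J_1$, where $e=7$ and $|\Aut_H(U)|=10$.

Hence $H=A_p$. Since $\dim H^1(H,X)\le\dim H^1(U,X)=1$, the module $V$ has at
most one trivial factor below $X$ and at most one above it. So either $V$ is
one of the two non-split extensions of dimension $p-1$, or it is the
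projective cover of $\F_p$, which is the permutation module. Thus (b) holds.

\step{Step 3:} Theorem \ref{t:reps} is now proved for $n\le2p$. Assume that
$n>2p$, so that $V|_H$ is simple. We will obtain a contradiction.

The space $[F,V]$ has dimension $p-1$ or $p$, and its $G$-conjugates span
$V$. We claim that some of these conjugates span a space of dimension between
$p+2$ and $2p$. If two of them span a space of dimension at least $p+2$, we
take those two. Otherwise, adding a conjugate to a non-empty sum raises its
dimension by at most $2$. We can then stop in dimension $p+2$ or $p+3$, and
$p+3\le2p$.

Let $G_1$ be generated by the corresponding conjugates of $F$. We may assume
that $F$ is one of them. Since $F$ is determined by $U$, and $G_1\ne F$, the
group $U$ is not normal in $G_1$. So $(G_1,V)$ is admissible. Write
$V=V_1\oplus V_0$ as in Lemma \ref{l:split}, for the group $G_1$. Each of the
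chosen conjugates of $F$ acts trivially on $V_0$. Hence $[G_1,V]\le V_1$ and
$\dim V_1\ge p+2$. By Lemma \ref{l:facts}(b), $V_1$ is simple. So
$V_1=[G_1,V]$, and $\dim V_1\le2p$.

By the cases already proved, $H_1=O^{p'}(G_1)$ acts on $V_1$ as an
alternating group on its deleted permutation module, or as
$\Sp_6(2)=W(E_7)'$, or as in (c) with $G_1$ inducing the full symmetric
group. In each case $H_1$ contains an element $y\ne1$ with $\dim[y,V]\le2$.
Take a $3$-cycle in the first case, and a product of two reflections in the
second. In the third, take the commutator of a non-scalar diagonal matrix
with a lift of a suitable transposition.

The group $H$ is primitive on $\overline V$. Otherwise, as in Case 1 of
Proposition \ref{p:reduce}, it would permute $n$ lines transitively with $u$
acting as a $p$-cycle. It would then induce $A_n$ by Jordan's theorem, and
$p^2$ would divide $|H|$. By Lemma \ref{l:jordan}, $H$ does not preserve a
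tensor decomposition of $\overline V$ or permute the factors of one.

We now use \cite[Theorem 7.1]{GS}. It implies that a primitive,
tensor-indecomposable group of degree greater than $10$, containing a
non-scalar element with an eigenspace of codimension at most $2$, is a
classical group in its natural representation, or an alternating or symmetric
group on its deleted permutation module. In degree $n>2p$, all of these have
order divisible by $p^2$. Hence $n\le10$, and so $p=3$ and $\chi(u)=n-3\ge4$.

By \cite{HM}, the quasisimple groups of order not divisible by $9$ with a
faithful irreducible character of degree at most $10$ are covers of
$\PSL_2(q)$ for $q=5,7,11,13$. For these groups $|\chi(u)|\le2$. This is the
required contradiction.
\end{proof}

\section{$G_2(4)$}\label{s:G2}

Let $p=13$ and $H=2\cdot G_2(4)$. In the proof of
\cite[Proposition 11.1]{COS}, the $12$-dimensional $\F_{13}H$-module is
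rejected because its extension to $2\cdot G_2(4).2$ is defined only over
$\F_{13^2}$. However, $G$ need not contain such a group. It is enough that
some matrix over $\F_{13}$ induce the outer automorphism of $H$, and the
square of that matrix may differ from an element of $H$ by a scalar.

\begin{Thm}\label{t:G2}
There is a subgroup $G\cong(C_{12}\circ2\cdot G_2(4)).2$ of $\GL(\Lambda)$,
where $\Lambda=\Z_{13}^{12}$, with the following property. For each $k\ge1$,
there are exactly five data with this group $G$ and with
$A=\Lambda/13^k\Lambda$. They give five pairwise non-isomorphic fusion
systems over a group of order $13^{12k+1}$. All of them are simple and
exotic.
\end{Thm}

\begin{proof}
We use the following facts from \cite{Atlas,JLPW}. The order of $G_2(4)$ is
$2^{12}\cdot3^3\cdot5^2\cdot7\cdot13$, and $|\Out(H)|=2$. The normalizer of a
Sylow $13$-subgroup $U=\gen u$ in $\Aut(H)$ is the Frobenius group
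$13{:}12$. The smallest faithful degree of $H$ is $12$, in characteristic $0$
and in characteristic $13$. There is a unique irreducible character $\chi$ of
this degree. It is rational, and $\chi(u)=-1$.

\step{Step 1:} We construct $G$. The group $H$ acts on the quaternionic Leech
lattice \cite{Wi}, so it embeds in $\GL_6(D)$, where $D$ is Hamilton's
quaternion algebra over $\Q$. Since $D$ splits over $\Q_{13}$, we get
$H\le\GL_{12}(\Q_{13})$, with character $\chi$. Let $\Lambda$ be an invariant
lattice. Then $V=\Lambda/13\Lambda$ is absolutely simple, so every invariant
lattice has the form $13^i\Lambda$.

An outer automorphism of $H$ fixes $\chi$, so it is induced by some
$\gamma\in\GL_{12}(\Q_{13})$. After multiplying $\gamma$ by a power of $13$,
we have $\gamma\Lambda=\Lambda$. By Schur's lemma, $\gamma^2=ch$ with
$c\in\Z_{13}^\times$ and $h\in H$. Every element of $1+13\Z_{13}$ is a square,
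so we can rescale $\gamma$ to get $c^{12}=1$. Let $G$ be generated by $H$,
$\gamma$, and the scalar $12$-th roots of unity. Then $|G/H|=12$ and
$G/Z(G)\cong\Aut(H)$. In particular, $U\in\Syl_{13}(G)$ and $\Aut_G(U)$ has
order $12$. As $O_{13}(G)=1$, the group $G$ acts faithfully on each
$A=\Lambda/13^k\Lambda$.

\step{Step 2:} We list the data. Since $\chi(u)=-1$, we have
$1+u+\dots+u^{12}=0$ on $\Lambda$. So $\Lambda$ is free of rank one over
$\Z_{13}[\xi]$, where $u$ acts as a primitive $13$-th root of unity $\xi$. It
follows that $Z=Z_0$ has order $13$, that $m=12k$, and that every element of
$S\sminus A$ has order $13$.

Take a $13'$-element of $G$ which conjugates $u$ to $u^r$. Multiplying it by
scalars, we can prescribe its action on $Z_0$. So $t$-elements exist for both
$t=-1$ and $t=0$.

The scalars permute $\calx_*=\calx\sminus\{M_0\}$ transitively, and $N_G(U)$
fixes $M_0$. As $m\equiv0\pmod{12}$, a $0$-element normalizes every member of
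$\calx$, while a $(-1)$-element normalizes only $M_0$. So the possibilities
for $(\calx_{-1},\calx_0)$ are those in Table \ref{tbl:G2}. They give
different numbers of $S$-classes of essential subgroups of the two types, so
the five systems are not isomorphic.

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|}\hline
\calx_{-1} & \{M_0\} & \{M_0\} & \varnothing & \varnothing & \varnothing\\\hline
\calx_0 & \calx_* & \varnothing & \{M_0\} & \calx_* & \calx\\\hline
\text{case of \cite[Table 2.1]{COS}} & \text{(i)} & \text{(iii)} &
\text{(iv)} & \text{(iv)} & \text{(iv)}\\\hline
\end{array}\]
\caption{The five data for $2\cdot G_2(4)$}\label{tbl:G2}
\end{table}

\step{Step 3:} We show that the systems are simple and exotic. By
\cite[Theorem 2.8]{COS}, they are simple provided that $Z$ contains no
non-trivial $G$-invariant subgroup, that $[G,A]=A$, and that $G=H\gen g$ for
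a $t$-element $g$ with $t=-1$ and for one with $t=0$. The first condition
holds because $\Omega_1(A)\cong V$ is simple. The second holds because
$-1\in G$.

For the third, $H$ preserves a non-degenerate bilinear form on $V$, which is
unique up to a scalar. So $G$ acts by similitudes, with a multiplier
$\lambda\colon G/H\to\F_{13}^\times$. A $t$-element $g$ acts on $C_V(U)$ as
$r^t$. Since $V|_U\cong J_{12}$, it acts on $V/[U,V]$ as $r^{t-11}=r^{t+1}$.
The form pairs these two lines perfectly, so
\[ \lambda(g)=r^{2t+1}=r^{\pm1}. \]
This has order $12=|G/H|$, and hence $G=H\gen g$.

By the same theorem, such a system is exotic unless it is the fusion system
of a simple group in \cite[Table 2.2]{COS}. None of the automizers in that
table has $G_2(4)$ as a composition factor. So all five systems are exotic.
\end{proof}

\end{document}
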